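\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Up}{\mathrm{UMD}^{+}_{d}}
\newcommand{\Um}{\mathrm{UMD}^{-}_{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
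\newtheorem{lemma}[subsection]{Lemma}

\title[Vector-valued BMO and rough test functions]{Carleson's condition for vector-valued BMO: rough test functions, type, and one-sided UMD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bounded mean oscillation, conical square function, rough kernel, Rademacher type}
\subjclass[2020]{42B35 (primary); 42B25, 46B09, 46E40 (secondary)}

\begin{document}

\begin{abstract}
We find sharp conditions on a test function and on a Banach space $X$ under which the $L^q$ Carleson norms of Hyt\"onen and Weis describe the $X$-valued BMO. No smoothness is needed: a compactly supported distribution of mean zero gives the Carleson estimate in every UMD space if and only if it lies in the Sobolev space $H^{-s}$ for all $s>0$.

For a fixed $s\in[0,\frac12)$, the estimate holds for all such distributions in $H^{-s}$ if and only if $X$ has the dyadic UMD$^+$ property and type greater than $1/(1-s)$. The reverse estimate, for any one non-degenerate test function of this kind, is equivalent to the dyadic UMD$^-$ property.
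\end{abstract}

\maketitle

\section{Introduction}

Given a test function $\psi$ on $\R^n$, put $\psi_t(x):=t^{-n}\psi(x/t)$ and $F(x,t):=f*\psi_t(x)$. Suppose that $\psi$ is a Schwartz function with $\hat\psi(0)=0$, and that it is \emph{non-degenerate}, i.e., $\hat\psi$ does not vanish identically on any ray $\{t\xi:t>0\}$, $\xi\ne0$. It is classical that a scalar function $f$ of moderate growth is then in $\BMO$ precisely when $|F|^2\ud x\ud t/t$ is a Carleson measure; see \cite{Stein}, Chapter IV.

If $f$ takes values in a Banach space $X$, the $L^2$ norms are replaced by Gauss norms, which are recalled in Section~\ref{ss:gauss}. Let $A(F|r)(x)$ be the Gauss norm of $F$ over the cone $\{(y,t):|y-x|<t<r\}$, and let
\[
 C_q(F)(x):=\sup_{B\owns x}\Big(\fint_B A(F|r(B))(y)^q\ud y\Big)^{1/q},\qquad 0<q<\infty,
\]
where $B$ is a ball and $r(B)$ its radius. The main theorem of Hyt\"onen and Weis \cite{HW} states that, for $\psi$ as above and $X$ a UMD space,
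\begin{align}
 \|C_q(F)\|_{L^\infty(\R^n)}&\lesssim\|f\|_{\BMO(\R^n;X)},\label{eq:U}\\
 \|f\|_{\BMO(\R^n;X)}&\lesssim\|C_q(F)\|_{L^\infty(\R^n)}.\label{eq:L}
\end{align}
Its proof rests on the $L^p$ theory of Hyt\"onen, van Neerven and Portal \cite{HNP}, whose kernels obey pointwise size and smoothness bounds. The corresponding end-point tent spaces were developed by Kemppainen \cite{Kemp}. For vertical square functions, Kaiser and Weis \cite{KaW} work with Mihlin-type conditions on $\hat\psi$. For the scalar theory with kernels outside the Schwartz class, see Bui and Candy \cite{BC}.

Our purpose is to replace the assumptions on both $\psi$ and $X$ by necessary and sufficient ones. Throughout, $X\ne\{0\}$ is a complex Banach space. In the three theorems below, $q\in(0,\infty)$ is arbitrary but fixed. When we say that \eqref{eq:L} holds, we include the assertion that $f\in\BMO$ whenever the right side is finite and $f$ satisfies the growth conditions \eqref{eq:growth}.

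Call a distribution $\psi$ \emph{localized} if there is an $m$ such that $x^\beta\psi$ lies in the Sobolev space $H^{-m}=W^{-m,2}(\R^n)$ for all multi-indices $\beta$. Every Schwartz function and every compactly supported distribution is localized. For localized $\psi$, the conditions \eqref{eq:growth} reduce to the one imposed in \cite{HW}.

\begin{theorem}\label{thm:kernels}
Let $\psi$ be a localized distribution. Then \eqref{eq:U} holds in every UMD space if and only if
\begin{equation}\label{eq:cond}
 \hat\psi(0)=0\qquad\text{and}\qquad\psi\in H^{-s}\ \text{ for every }s>0.
\end{equation}
Both \eqref{eq:U} and \eqref{eq:L} hold in every UMD space if and only if, in addition, $\psi$ is non-degenerate.
\end{theorem}

Next we fix $\psi$ and vary the space. Garling \cite{Garling} split the UMD property into two one-sided randomized inequalities, now called UMD$^+$ and UMD$^-$. We write $\Up$ and $\Um$ for their dyadic versions; see Section~\ref{ss:umd}.

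\begin{theorem}\label{thm:spaces}
Let $\psi$ be non-degenerate with $\hat\psi(0)=0$. Assume that
\[
 \int_{\R^n}|\psi(x)|^2(1+|x|)^{n+\epsilon}\ud x<\infty\quad\text{for some }\epsilon>0,
\]
or that $\psi$ is localized and satisfies \eqref{eq:cond}. Then
\begin{itemize}
 \item \eqref{eq:U} holds if and only if $X$ is $\Up$;
 \item \eqref{eq:L} holds if and only if $X$ is $\Um$.
\end{itemize}
In particular, the two norms are equivalent if and only if $X$ is UMD.
\end{theorem}

One cannot take $\epsilon=0$, since $\psi$ then need not be integrable. Each half of the theorem covers spaces which are not UMD: the space $L^1$ is UMD$^-$ \cite{Garling}, and van Neerven \cite{vN} has recently constructed a UMD$^+$ space without UMD.

In a given space, still rougher test functions may be used. How much rougher is decided by the Rademacher type. Let $\K^s_a$ consist of the distributions $(1-\Delta)^{s/2}u$ with $(1+|x|)^au\in L^2(\R^n)$.

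\begin{theorem}\label{thm:type}
For $0\le s<\frac12$, the following are equivalent:
\begin{itemize}
 \item[(i)] \eqref{eq:U} holds for every compactly supported $\psi\in H^{-s}$ with $\hat\psi(0)=0$;
 \item[(ii)] \eqref{eq:U} holds for every $\psi\in\K^s_a$ with $a>n/(2-4s)$ and $\hat\psi(0)=0$;
 \item[(iii)] $X$ is $\Up$ and has type $p$ for some $p>1/(1-s)$.
\end{itemize}
For each non-degenerate $\psi$ as in (i) or (ii), \eqref{eq:L} holds if and only if $X$ is $\Um$. Both estimates hold for all these non-degenerate $\psi$ if and only if $X$ is UMD and has type $p$ for some $p>1/(1-s)$.
\end{theorem}

For $s>\frac12$, statement (i) fails already for scalars. Indeed, let $\psi=(\delta_0-\delta_1)\otimes\chi$, where $\chi\in C_c^\infty(\R^{n-1})$ has integral one, and let $f(x)=e^{ix_1}$. Then $A(F|r)^2\eqsim\log r$ for large $r$. Thus the only exponent that we leave undecided is $s=\frac12$.

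Necessity results were known before for particular semigroups. Hyt\"onen \cite{LPS} showed that a two-sided $g$-function estimate in $L^p$ is equivalent to UMD. Closest to Theorem~\ref{thm:spaces} is the work of Betancor, Castro and Rodr\'iguez-Mesa \cite{BCR}, who characterize UMD by a pair of Carleson inequalities for two different derivatives of the Bessel--Poisson kernel; see \cite{BCCFR} for the Hermite setting. In \cite{vN}, UMD$^+$ is characterized by dimension-free $L^p$ estimates for the Walsh and Ornstein--Uhlenbeck semigroups. Carleson measures built from the pointwise norm of $F$ lead instead to uniform convexity and smoothness \cite{OX}.

In the scalar case one handles a rough $\psi$ by Plancherel's theorem, since integration in $t$ damps the high frequencies. Our main device, Lemma~\ref{lem:HS}, carries a power of this gain over to spaces of type $p$. As for \eqref{eq:L}, the duality argument of \cite{HW} needs an upper estimate in $X'$, which is unavailable for $X=L^1$. We argue directly instead.

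Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:seq} deals with a discrete Carleson functional and its behaviour under translations, and Section~\ref{sec:basic} contains three basic estimates. These are combined in Section~\ref{sec:char} to prove \eqref{eq:U} and \eqref{eq:L}. Section~\ref{sec:nec} establishes the necessity of our conditions and completes the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones and cubes}
We write $\jap{x}:=(1+|x|^2)^{1/2}$ and use $|\cdot|$ also for the norm of $X$. The half-space $\R^{n+1}_+$ carries the measure $\ud\mu=\ud y\ud t/t^{n+1}$, which is invariant under dilations and horizontal translations. Let $\Gamma(x):=\{(y,t):|y-x|<t\}$ and $\Gamma^r(x):=\Gamma(x)\cap\{t<r\}$.

For $\omega\in\R^n$ and $k\in\Z$, let $\D^\omega_k$ be the family of cubes $\omega+2^{-k}(\nu+[0,1)^n)$, $\nu\in\Z^n$, and let $E^\omega_k$ be the operator of averaging over these cubes. We omit $\omega$ when it is $0$. Halving the sides of the cubes in one coordinate direction at a time, we obtain a decomposition into martingale differences
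\[
 E^\omega_{k+1}-E^\omega_k=\sum_{i=1}^n d^\omega_{k,i}.
\]

\subsection{Gauss norms and random sums}\label{ss:gauss}
The facts in this subsection can be found in \cite{HNVW}, Vol.~II. Let $\gamma_k$ be independent standard complex Gaussian variables and $\eps_k$ independent random signs. We put
\[
 \|(\xi_k)_k\|_{\Rad}:=\Big(\E\Big|\sum_k\eps_k\xi_k\Big|^2\Big)^{1/2},
\]
with the supremum over finite subsums understood for infinite sequences. By the contraction principle, multiplying the $\xi_k$ by numbers in $[-1,1]$ does not increase this norm. Rademacher sums are dominated by Gaussian sums. The converse holds in spaces of finite cotype, which include the spaces of type $p>1$. Recall that type $p$ means $\|(\xi_k)\|_{\Rad}\lesssim(\sum|\xi_k|^p)^{1/p}$; it passes from $X$ to $L^2(\Omega;X)$.

For a linear map $U$ from an inner product space $H$ to $X$, let
\[
 \|U\|_\gamma:=\sup\Big\|\sum_i\gamma_iUe_i\Big\|_{L^2(\Omega;X)},
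\]
the supremum being over finite orthonormal systems. We have $\|U\|\le\|U\|_\gamma$ and the ideal property $\|UV\|_\gamma\le\|U\|_\gamma\|V\|$. If $H$ is a separable Hilbert space, the maps of finite norm form a Banach space $\gamma_\infty(H,X)$, on which the supremum is the increasing limit along any fixed orthonormal basis.

For an $X$-valued distribution $F$ on $\R^{n+1}_+$, we write $F(h)=\iint Fh\ud\mu$ and define $A(F|r)(x)$ as the Gauss norm of $F$ on $C_c^\infty(\Gamma^r(x))\subset L^2(\mu)$. This is a lower semicontinuous function of $x$. We set $A(F):=A(F|\infty)$. For functions $F$ this is the definition of \cite{HW}, provided that $X$ does not contain $c_0$ or that $F$ has finite-dimensional range; one of these will always be the case. If $X=\ell^p$, $1\le p<\infty$, and $F=(F_\nu)_\nu$, then
\begin{equation}\label{eq:lp}
 A(F|r)(x)^p\eqsim\sum_\nu\|F_\nu\|_{L^2(\Gamma^r(x),\mu)}^p.
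\end{equation}

\subsection{The one-sided UMD properties}\label{ss:umd}
A \emph{Paley--Walsh martingale} is a finite sum $M=\sum_{k=1}^Kr_kv_k$, where the $r_k$ are independent random signs and $v_k=v_k(r_1,\dots,r_{k-1})\in X$. On a cube of $\D^\omega_m$, the functions $d^\omega_{k,i}f$, $k\ge m$, taken in lexicographic order, are differences of this form. Put $S(M):=\|(v_k)_k\|_{\Rad}$, a function of the $r_k$. We say that $X$ is
\[
 \Up\ \text{ if }\ \|S(M)\|_2\lesssim\|M\|_2,\qquad
 \Um\ \text{ if }\ \|M\|_2\lesssim\|S(M)\|_2
\]
for all such $M$; cf.\ \cite{Garling} and \cite{KLW}, Section 2.4. Since UMD can be tested on Paley--Walsh martingales (\cite{HNVW}, Vol.~I, Section 4.2), $X$ is UMD if and only if it has both properties. The Gaussian analogue of $S$ is denoted by $S^\gamma$.

We shall use the Maurey--Pisier theorem \cite{MP}. If $X$ has no finite cotype, it contains the spaces $\ell^\infty_N$ uniformly. If $1\le p<2$ and $X$ has no type greater than $p$, it contains the spaces $\ell^p_N$ uniformly.

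\begin{lemma}[cf.\ \cite{Garling}]\label{lem:garling}
A $\Up$ space has type $p>1$. If $\|M\|_2\lesssim\|S^\gamma(M)\|_2$ for all $M$, in particular if $X$ is $\Um$, then $X$ has finite cotype.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the coordinates on $\{\pm1\}^K$. In $L^1(\{\pm1\}^K)$, the martingale $M=\prod_k(1+r_k\sigma_k)-1$ has $|M|\le2$ and $S(M)\gtrsim\|\max_k|v_k|\|_1\ge K/2$. In $L^\infty(\{\pm1\}^K)$, the choice $v_k=\sigma_k1_{\{\sigma_i=r_i\text{ for }i<k\}}$ gives $|M|=K$, whereas $S^\gamma(M)\lesssim\sqrt K$ by Doob's inequality. Now apply the Maurey--Pisier theorem.
\end{proof}

\subsection{Test functions}\label{ss:test}
Fix $\Phi\in\Sch$ with $\hat\Phi\in C_c^\infty(B(0,2))$ and $\hat\Phi=1$ on $B(0,1)$, and put $\varphi:=\Phi-\Phi_2$. For a kernel $\rho$, we abbreviate
\[
 f^\rho_k:=f*\rho_{2^{-k}},\qquad f^\rho:=(f^\rho_k)_{k\in\Z}.
\]

Let $L^2_a$ have the norm $\|\jap{\cdot}^au\|_2$. In the notation $\K^s_a=(1-\Delta)^{s/2}L^2_a$ we always assume $s\ge0$ and $a>n/2$. Then $L^2_a$ is a convolution algebra with Fourier image $H^a$. We recall that if $m\in H^a$ has no zeros on the support of $\zeta\in C_c^\infty$, then $\zeta/m\in H^a$. Moreover, $L^2_a\subset L^1(\jap{x}^\delta\ud x)$ for some $\delta\in(0,1)$. Hence $\hat\psi$ is locally $\delta$-H\"older continuous for $\psi\in\K^s_a$. For unit vectors $e$, the Plancherel theorem on $\R$ and the Cauchy--Schwarz inequality give
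\begin{equation}\label{eq:trace}
 \int_\R|\hat u(\lambda e)|^2\ud\lambda
 =2\pi\int_\R\Big|\int_{e^\perp}u(\sigma e+y)\ud y\Big|^2\ud\sigma\lesssim\|u\|_{L^2_a}^2.
\end{equation}

If $x^\beta\psi\in H^{-m}$ for all $\beta$, then $\psi\in\K^m_a$ for all $a$, by the Leibniz rule for $\jap{\xi}^{-m}\hat\psi$. In particular, a compactly supported $\psi\in H^{-s}$ is in every $\K^s_a$. Furthermore,
\begin{equation}\label{eq:local}
 \text{a localized $\psi$ satisfying \eqref{eq:cond} is in $\K^s_a$ for all $s>0$ and all $a$.}
\end{equation}
Indeed, for $j\ge0$ and $\epsilon\in(0,1)$, the function $\hat\psi\,\hat\varphi(2^{-j}\cdot)$ has norm $O(2^{j\epsilon})$ in $L^2$ and $O(2^{jm})$ in $H^{a/\epsilon}$. Its norm in $H^a$ is therefore $O(2^{j\epsilon(1+m)})$. Multiplication by $\jap{\xi}^{-s}$ gains a factor $2^{-js}$, so we may sum over $j$ if $\epsilon$ is small.

Given $\psi=(1-\Delta)^{s/2}u\in\K^s_a$, we consider $f\in L^1_{\rm loc}(\R^n;X)$ with
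\begin{equation}\label{eq:growth}
 \int_{\R^n}\frac{|f(x)|}{\jap{x}^{n+1}}\ud x<\infty,\qquad
 \sum_{\nu\in\Z^n}\jap{\nu}^{-2a}\Big(\int_{\nu+[0,1)^n}|f|\Big)^2<\infty.
\end{equation}
All $\BMO$ functions satisfy both conditions, and the first implies the second if $a\ge n+1$. The distribution $F$ is defined on $h\in C_c^\infty(\R^{n+1}_+)$ by
\[
 F(h):=f*\rho^h(0),\qquad\rho^h(z):=\iint\psi_t(z+y)h(y,t)\ud\mu(y,t).
\]
Here $\rho^h\in L^2_a$ is the integral, over a compact interval of $t$, of functions $u_t*\eta$ with $\eta$ in a bounded subset of $\Sch$. Since \eqref{eq:growth} gives $|f|*|\eta|\in L^2_{-a}$, the convolutions $f*\rho^h$ and $f*\rho^h*\phi$, $\phi\in L^2_a$, converge absolutely. By a change of variables,
\begin{equation}\label{eq:hkx}
 f^{\rho^h}_k(x)=F(h_{k,x}),\qquad h_{k,x}(y,t):=h(2^k(y-x),2^kt).
\end{equation}

\section{Carleson sequences and their translates}\label{sec:seq}

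Let $Y$ be a Banach space and $g=(g_k)_{k\in\Z}$ a sequence of functions $\R^n\to Y$. Our discrete counterparts of $A$ and $\|C_q\|_\infty$ are
\[
 S_mg(x):=\|(g_k(x))_{k\ge m}\|_{\Rad},\qquad
 [g]_q:=\sup_{m\in\Z}\sup_R\Big(\fint_R(S_mg)^q\Big)^{1/q},
\]
where $R$ runs over the axis-parallel cubes of side $2^{-m}$. We call $g$ \emph{adapted} to $\D^\omega$ if each $g_k$ is constant on the cubes of $\D^\omega_k$. In that case $[g]^d_q$ denotes the same supremum restricted to $R\in\D^\omega_m$.

For a bounded sequence $w=(w_k)$ in $\R^n$, let $(\tau_wg)_k:=g_k(\cdot+2^{-k}w_k)$. For $q\ge1$, put
\[
 \N_q(g):=\sup_{k,x}|g_k(x)|+\sup_w\frac{[\tau_wg]_q}{\log(2+\|w\|_\infty)}.
\]
We record two consequences of this definition. If $R$ has side $2^{-m}$, $j\in\Z$, and $z=(z_k)$ is bounded, then
\begin{equation}\label{eq:shift}
 \Big(\fint_R\big\|\big(g_{k+j}(x+2^{-k}z_k)\big)_{k\ge m}\big\|_{\Rad}^q\ud x\Big)^{1/q}
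 \lesssim\big(|j|+\log(2+\|z\|_\infty)\big)\N_q(g).
\end{equation}
Indeed, with $w_{k+j}=2^jz_k$, the norm inside is $S_{m+j}\tau_wg\le S_m\tau_wg+|j|\sup|g_k|$. Secondly, Minkowski's inequality gives
\begin{equation}\label{eq:conv}
 \N_q(f^{\rho*\phi})\lesssim\N_q(f^\rho)\int_{\R^n}|\phi(z)|\log(2+|z|)\ud z.
\end{equation}

The goal of this section is the following result. Its core is the logarithmic translation estimate, which in UMD spaces is due to Bourgain \cite{Bou86} and Figiel \cite{Figiel}.

\begin{proposition}\label{prop:translate}
Let $Y$ be $\Up$ or $\Um$, and let $g$ be adapted to some $\D^\omega$. Then $\N_{\tilde q}(g)\lesssim[g]^d_q$ for all $q\in(0,\infty)$ and $\tilde q\in[1,\infty)$.
\end{proposition}

We need two lemmas, in which $Y$ is as in the proposition and $\tn{v_k}$ stands for the $L^2$ norm of the random variable $\|(v_k)_k\|_{\Rad}$.

\begin{lemma}\label{lem:half}
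For every finite sequence $v_k=v_k(r_1,\dots,r_{k-1})\in Y$, we have $\tn{v_k}\lesssim\tn{v_k1_{\{r_k=1\}}}$.
\end{lemma}

\begin{proof}
If $Y$ is $\Up$, we follow Bourgain's proof of Stein's inequality \cite{Bou86}. With the signs ordered as $\eps_1,r_1,\eps_2,r_2,\dots$, the sum $M=\sum_k(\eps_kv_k+r_k\eps_kv_k)$ is a Paley--Walsh martingale. Hence
\[
 \tn{v_k}\le\|S(M)\|_2\lesssim\|M\|_2=2\tn{v_k1_{\{r_k=1\}}}.
\]

Let then $Y$ be $\Um$. In a sequence of independent signs, single out successive groups $(r_{k1},\dots,r_{kL})$, and let $\xi_k\in Y$ depend only on the signs preceding the $k$th group. Let $u_{ki}$ be the indicator of $\{r_{k1}=\dots=r_{k,i-1}=1\}$, and let $G_k$ be the event that all signs of the $k$th group equal $1$. On $G_k$ we have $\sum_iu_{ki}r_{ki}=L$. Therefore
\[
 L\tn{\xi_k1_{G_k}}\le\Big\|\sum_{k,i}\eps_k\xi_ku_{ki}r_{ki}\Big\|_2
 \lesssim\Big\|\sum_{k,i}\gamma_{ki}\xi_k\Big\|_2\lesssim\sqrt L\,\tn{\xi_k}.
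\]
The second step uses $\Um$ for fixed $(\eps_k)$ and the contraction principle, and the third uses finite cotype. Fix $L$ so large that $\tn{\xi_k1_{G_k}}\le\frac12\tn{\xi_k}$ for all such sequences. Then $\tn{\xi_k}\le2\tn{\xi_k1_{G_k^c}}$.

Choose $J$ with $(1-2^{-L})^J\le\frac12$. Assign to each $k$ a block of $J$ consecutive groups, with corresponding events $G_{k1},\dots,G_{kJ}$. We can realize $r_k$ as a function of the $k$th block which equals $1$ on $\bigcap_lG_{kl}^c$. Apply the last inequality to the $l$th groups, for $l=1,\dots,J$ in turn, with $\xi_k=v_k\prod_{l'<l}1_{G^c_{kl'}}$. This yields $\tn{v_k}\le2^J\tn{v_k1_{\{r_k=1\}}}$.
\end{proof}

In UMD spaces, the next lemma is a case of the comparison of tangent sequences due to Hitczenko and McConnell (see \cite{HNVW}, Vol.~I, Section 4.4).

\begin{lemma}\label{lem:perm}
Let $y_1,y_2,\dots$ be independent and uniformly distributed on a finite set, and let $\pi_l$ be permutations of this set. Then, for finitely many $Y$-valued functions $d_l$,
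\[
 \tn{d_l(y_1,\dots,y_{l-1},\pi_ly_l)}\lesssim\tn{d_l(y_1,\dots,y_l)},
\]
with a constant depending only on $Y$.
\end{lemma}

\begin{proof}
Take independent uniform variables $z_l$ and signs $r_l$. Realize $y_l$ as $\pi_lz_l$ if $r_l=1$, and as $z_l$ otherwise. Then $(y_l)$ has the required law and is independent of $(r_l)$. For fixed $(z_l)$, Lemma~\ref{lem:half} applies to $v_l:=d_l(y_1,\dots,y_{l-1},\pi_lz_l)$, so
\[
 \tn{v_l1_{\{r_l=-1\}}}\le\tn{v_l}\lesssim\tn{v_l1_{\{r_l=1\}}}\le\tn{d_l(y_1,\dots,y_l)}.
\]
The conditional expectation of $v_l1_{\{r_l=-1\}}$ given all the $y_i$ is $\frac12d_l(y_1,\dots,y_{l-1},\pi_ly_l)$, and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:translate}]
We may assume that $g$ is adapted to $\D$. Note that $|g_k|\le[g]^d_q$.

\emph{Step 1: the quantities $[g]^d_q$, $0<q<\infty$, are comparable.} This is the John--Nirenberg argument. Let $[g]^d_q=1$ and $R\in\D_m$. Consider the cubes $Q\in\D_l$, $Q\subset R$, on which $\|(g_k)_{m\le k\le l}\|_{\Rad}>2^{1/q}$, and let $Q_i\in\D_{l_i}$ be the maximal ones. Their total measure is at most $|R|/2$, and $S_mg\le2^{1/q}+\sum_i1_{Q_i}S_{l_i}g$ on $R$. By iteration, $|R\cap\{S_mg>2^{1/q}N\}|\le2^{-N}|R|$ for all $N\ge1$.

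\emph{Step 2: a global estimate.} Let $w_k\in\Z^n$, and let $J$ be the least integer with $2^J\ge8n(\|w\|_\infty+1)$. Suppose that only finitely many $g_k$ are non-zero and that they have bounded supports. We claim that
\begin{equation}\label{eq:global}
 \big\|\|((\tau_wg)_k)_k\|_{\Rad}\big\|_{L^2(\R^n)}\lesssim J\big\|\|(g_k)_k\|_{\Rad}\big\|_{L^2(\R^n)}.
\end{equation}
We use random grids in the manner of \cite{NTV}. Let $\omega$ be uniform on $[0,2^L)^n$, with $L$ large. Let $g^\omega_k$ equal $g_k$ on those cubes of $\D^\omega_{k+1}$ which lie inside a cube of $\D_k$, and vanish elsewhere. Every cube of $\D_k$ contains a cube of $\D^\omega_{k+1}$. So for each $x$ and $k$ there is an $i\in\{-1,0,1\}^n$ with
\[
 g_k(x+2^{-k}w_k)=g^\omega_k\big(x+2^{-k-1}(2w_k+i)\big).
\]
Call $(x,k)$ \emph{good} if all $3^n$ points $x+2^{-k-1}(2w_k+i)$ lie in the same cube of $\D^\omega_{k+1-J}$ as $x$. The probability of this does not depend on $x$ and is at least $\frac12$.

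Let $\pi_{k,i}$ be the translation by $2^{-k-1}(2w_k+i)$, performed cyclically within each cube of $\D^\omega_{k+1-J}$. For good pairs it agrees with the ordinary translation. Writing $(\tau_wg)_k(x)$ as the expectation of $1_{\rm good}(\tau_wg)_k(x)/\prob({\rm good})$ and using the contraction principle, we get
\[
 \|((\tau_wg)_k(x))_k\|_{\Rad}\le2\sum_i\E_\omega\|(g^\omega_k(\pi_{k,i}x))_k\|_{\Rad}.
\]
Fix $\omega$ and $i$, and restrict $k$ to one residue class, $k=k_0+lJ$ with $l\ge1$. On a cube of $\D^\omega_{k_0+1}$, the successive base $2^J$ digits $y_l\in(\Z/2^J\Z)^n$ of the relative position of $x$ are independent and uniform. The function $g^\omega_k$ depends only on $y_1,\dots,y_l$, and $\pi_{k,i}$ acts by a permutation on $y_l$ alone. Lemma~\ref{lem:perm} removes the $\pi_{k,i}$, and the contraction principle replaces $g^\omega_k$ by $g_k$. Summing over the $J$ classes proves \eqref{eq:global}.

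\emph{Step 3: localization.} Let $g$ be general, $w_k\in\Z^n$, and $R\in\D_m$. In $S_m\tau_wg$, bound each of the first $J$ terms by $[g]^d_2$. On $R$, the remaining terms involve only $g_k1_{3R}$, and \eqref{eq:global} applies to their finite subsums. Hence $[\tau_wg]^d_2\lesssim J[g]^d_2$. Since $\tau_wg$ is adapted, Step~1 allows us to change both exponents. Any cube of side $2^{-m}$ is covered by $2^n$ cubes of $\D_m$, so $[\tau_wg]_{\tilde q}\lesssim J[g]^d_q$. Finally, for arbitrary $w_k\in\R^n$, the contraction principle gives $S_m\tau_wg\le\sum_{i\in\{0,1\}^n}S_m\tau_{\lfloor w\rfloor+i}g$.
\end{proof}

\section{Basic estimates}\label{sec:basic}

We first compare the $\BMO$ norm with the functional $\N_q$ of the Littlewood--Paley pieces. Both directions use the familiar device of averaging over translates of the dyadic grid, as in \cite{GJ}.

\begin{proposition}\label{prop:plus}
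If $X$ is $\Up$ and $q\in[1,\infty)$, then $\N_q(f^\varphi)\lesssim\|f\|_{\BMO}$.
\end{proposition}

\begin{proof}
The sequence $g^\omega_k:=(E^\omega_k-E^\omega_{k-1})f$ is adapted to $\D^\omega$, and $|g^\omega_k|\lesssim\|f\|_{\BMO}$. On $R\in\D^\omega_m$ we have
\[
 S_mg^\omega\le|g^\omega_m|+\sum_{i=1}^n\|(d^\omega_{k,i}f)_{k\ge m}\|_{\Rad}.
\]
Thus $\Up$ and the John--Nirenberg inequality give $[g^\omega]^d_2\lesssim\|f\|_{\BMO}$. By Proposition~\ref{prop:translate}, $\N_q(g^\omega)\lesssim\|f\|_{\BMO}$ uniformly in $\omega$.

For $k\ge m$, the average of $g^\omega_k$ over $\omega\in[0,2^{1-m})^n$ is $f^\vartheta_k$, where $\vartheta:=b-b_2$ and $b(x):=\prod_i(1-|x_i|)_+$. Hence $\N_q(f^\vartheta)\lesssim\|f\|_{\BMO}$. Now
\[
 \hat\vartheta(\xi)=\Big(1-\prod_i\cos^2\frac{\xi_i}2\Big)\prod_i\Big(\frac{\sin(\xi_i/2)}{\xi_i/2}\Big)^2
\]
is smooth and positive on the support of $\hat\varphi$. So $\varphi=\vartheta*\phi$ with $\phi\in\Sch$, and \eqref{eq:conv} applies.
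\end{proof}

For the opposite direction, fix $\eta^1,\dots,\eta^{2n}\in\Sch$, with Fourier transforms in $C_c^\infty(\R^n\setminus\{0\})$, such that $\varphi=\sum_{i\le n}\partial_i\eta^i$ and $\eta^{n+i}=\partial_i\varphi$.

\begin{proposition}\label{prop:minus}
Let $X$ be $\Um$, and let $f$ satisfy the first condition in \eqref{eq:growth}. Then $\|f\|_{\BMO}\lesssim N:=\max_i\N_2(f^{\eta^i})$.
\end{proposition}

\begin{proof}
By dyadic scaling, it suffices to bound the mean oscillation of $f$ on a cube $R$ of side $1$. We have
\begin{equation}\label{eq:div}
 f^\varphi_l=2^{-l}\sum_{i\le n}\partial_if^{\eta^i}_l,\qquad\partial_if^\varphi_l=2^lf^{\eta^{n+i}}_l.
\end{equation}
As $t\to\infty$, $|\nabla(f*\Phi_t)(x)|\lesssim\int|f(z)|(t+|x-z|)^{-n-1}\ud z\to0$. Hence
\[
 |\nabla(f*\Phi_2)|\le\sum_{l<0}|\nabla f^\varphi_l|\lesssim N.
\]
The smooth functions $g:=\sum_{l=0}^Lf^\varphi_l$ converge to $f-f*\Phi_2$ in $L^1(R;X)$ as $L\to\infty$. It remains to show that $\|g\|_{L^2(R;X)}\lesssim N$ uniformly in $L$.

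For $k\ge0$, let $I_k,I_k'\subset[-1,1]^n$ be any axis-parallel rectangles with sides $\frac12$ or $1$, and put
\[
 T_kg(x):=\fint_{I_k'}g(x+2^{-k}z)\ud z-\fint_{I_k}g(x+2^{-k}z)\ud z.
\]
We can write
\[
 T_kf^\varphi_{k+j}(x)=\sum_{i=1}^{2n}\int f^{\eta^i}_{k+j}(x+2^{-k}z)\ud\sigma_{ijk}(z),
\]
where the $\sigma_{ijk}$ are real measures on $[-1,1]^n$, independent of $x$, of total variation $O(2^{-|j|})$. For $j\ge0$ this follows from the first identity in \eqref{eq:div} and the divergence theorem. For $j<0$ it follows from the second, by integration along the segments from $I_k$ to $I_k'$.

For fixed $i$ and $j$, regard these integrals as expectations over independent points $z_k$, distributed according to the normalized variations of the $\sigma_{ijk}$. The contraction principle absorbs the signs and total masses, as well as the restriction $0\le k+j\le L$. So \eqref{eq:shift} gives
\begin{equation}\label{eq:Tk}
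 \big\|\|(T_kg)_{k\ge0}\|_{\Rad}\big\|_{L^2(3R)}\lesssim\sum_{j\in\Z}2^{-|j|}(1+|j|)N\lesssim N,
\end{equation}
uniformly in the choice of the rectangles.

The divergence theorem also shows that $|E^\omega_0g|\lesssim\sum_{l\ge0}2^{-l}N$. Applying $\Um$ on each cube of $\D^\omega_0$ which meets $R$, we obtain
\[
 \int_R|g|^2\lesssim N^2+\sum_{i=1}^n\int_{3R}\|(d^\omega_{k,i}g(x))_{k\ge0}\|_{\Rad}^2\ud x.
\]
Here $d^\omega_{k,i}g(x)$ has the form $T_kg(x)$, with rectangles that depend only on $k$, $i$ and $\omega':=\omega-x$ modulo $\Z^n$. Integrate over $\omega\in\R^n/\Z^n$, change the variable to $\omega'$, and apply \eqref{eq:Tk} for each fixed $\omega'$.
\end{proof}

The third estimate is our substitute for Plancherel's theorem. It is akin to Tomczak-Jaegermann's computation of $2$-summing norms with few vectors \cite{TJ}. The proof combines Maurey's method of random sampling with the Kaczmarz iteration (cf.\ \cite{KM}).

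\begin{lemma}\label{lem:HS}
Let $X$ have type $p\in(1,2]$, and let $0\le\theta\le2/p'$. Let $H$ be a separable Hilbert space, $Z\subset\R^n$ a measurable set, and $T:H\to L^2(Z)$ a Hilbert--Schmidt operator. For $g_1,\dots,g_K\in L^2(Z;X)$, define $U:H^K\to X$ by
\[
 U(e_1,\dots,e_K):=\sum_k\int_Z(Te_k)(z)g_k(z)\ud z.
\]
Then, with a constant depending only on $X$ and $p$,
\[
 \|U\|_\gamma\lesssim\|T\|_{\HS}^{1-\theta}\|T\|^\theta\Big(\int_Z\|(g_k(z))_k\|_{\Rad}^2\ud z\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|T\|_{\HS}=1$ and, since then $\|T\|\le1$, that $\theta=2/p'$. Write $Te(z)=\kappa(z)(e,h(z))$ with $\kappa\ge0$ and $\|h(z)\|=1$. Then $\ud\nu:=\kappa^2\ud z$ is a probability measure. With $\tilde g_k:=g_k/\kappa$ on $\{\kappa>0\}$, we have
\[
 U(e_k)_k=\sum_k\int(e_k,h)\tilde g_k\ud\nu,\qquad T^*Te=\int(e,h)h\ud\nu.
\]

Let $N:=\lfloor\|T\|^{-2}\rfloor$, and let $z_1,\dots,z_N$ be independent with law $\nu$. Define $R_0:=I$ and
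\[
 R_ie:=R_{i-1}e-(R_{i-1}e,h(z_i))h(z_i),\qquad Ve:=\big((R_{i-1}e,h(z_i))\big)_{i=1}^N.
\]
Since $\|R_ie\|^2=\|R_{i-1}e\|^2-|(Ve)_i|^2$, the random operator $V:H\to\ell^2_N$ is a contraction. Consider the random operator
\[
 \tilde U(e_k)_k:=\sum_{i,k}(Ve_k)_i\,\tilde g_k(z_i).
\]
The ideal property, the type $p$ of $L^2(\Omega;X)$, and finite cotype give
\[
 \|\tilde U\|_\gamma\le\Big\|\sum_{i,k}\gamma_{ik}\tilde g_k(z_i)\Big\|_{L^2(\Omega;X)}
 \lesssim\Big(\sum_{i=1}^N\|(\tilde g_k(z_i))_k\|_{\Rad}^p\Big)^{1/p}.
\]
By Jensen's inequality,
\[
 \E\|\tilde U\|_\gamma\lesssim N^{1/p}\Big(\int\|(\tilde g_k)_k\|_{\Rad}^2\ud\nu\Big)^{1/2}
 \le N^{1/p}\Big(\int_Z\|(g_k)_k\|_{\Rad}^2\ud z\Big)^{1/2}.
\]

On the other hand, $R_{i-1}$ is independent of $z_i$ and has mean $(I-T^*T)^{i-1}$. Hence
\[
 \E\tilde U(e_k)_k=U(Le_k)_k,\qquad L:=\sum_{i=0}^{N-1}(I-T^*T)^i\ge\sum_{i=0}^{N-1}(1-i\|T\|^2)I\ge\frac N2I.
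\]
So $\|L^{-1}\|\le2/N$, and the ideal property gives $\|U\|_\gamma\le\frac2N\E\|\tilde U\|_\gamma$. It remains to note that $N^{1/p-1}\eqsim\|T\|^{2/p'}$.
\end{proof}

\section{The Carleson-type characterization with rough test functions}\label{sec:char}

All our sufficient conditions are contained in the next statement.

\begin{theorem}\label{thm:suff}
Let $\psi\in\K^s_a$ and $q\in(0,\infty)$.
\begin{itemize}
 \item[(a)] If $X$ is $\Up$ and has type $p\in(1,2]$, and if $s<1/p'$, $a>n/(2-4s)$ and $\hat\psi(0)=0$, then \eqref{eq:U} holds.
 \item[(b)] If $X$ is $\Um$ and $\psi$ is non-degenerate, then \eqref{eq:L} holds.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
We may assume that $q\ge2$ and $\|f\|_{\BMO}\le1$. Choose $\theta$ with
\[
 2s<\theta\le2/p',\qquad a(1-\theta)>n/2.
\]
It suffices to bound the $L^q$ average of $A(F|2^{-m})$ over a cube $R$ of side $2^{-m}$.

For $j\in\Z$, let $F^j(y,t):=f^\varphi_{k+j}*\psi_t(y)$ when $2^{-k-1}<t\le2^{-k}$. Then $F=\sum_jF^j$ as distributions. To see this, note that $f*\Phi_\lambda\to f$ in $L^2_{-a}$ as $\lambda\to0$, while
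\[
 |f*\Phi_\lambda(z)-f*\Phi_\lambda(0)|\lesssim\log(1+|z|/\lambda),
\]
which tends to $0$ in $L^2_{-a}$ as $\lambda\to\infty$. So $\sum_jf^\varphi_{k+j}=f$ in $L^2_{-a}$ modulo constants, and in $F(h)$ the function $f$ is paired with elements of $L^2_a$ of integral zero. Consequently
\[
 A(F|2^{-m})\le\sum_jA(F^j|2^{-m}).
\]

Choose $\tilde\varphi$ with Fourier transform in $C_c^\infty(\R^n\setminus\{0\})$ and $\varphi=\varphi*\tilde\varphi$. Put $\Psi^j(\cdot,t):=\psi_t*\tilde\varphi_{2^{-j}}$. For $(y,t)\in W:=\Gamma(0)\cap\{\frac12<t\le1\}$, we then have
\[
 F^j(x+2^{-k}y,2^{-k}t)=\int_{\R^n}\Psi^j(y-z,t)f^\varphi_{k+j}(x+2^{-k}z)\ud z.
\]
The maps $(y,t)\mapsto(x+2^{-k}y,2^{-k}t)$, $k\ge m$, identify $L^2(\Gamma^{2^{-m}}(x),\mu)$ with a direct sum of copies of $H:=L^2(W,\mu)$. Let $Z_0:=B(0,1)$ and $Z_i:=B(0,2^i)\setminus B(0,2^{i-1})$ for $i\ge1$, and define $T_{ij}:H\to L^2(Z_i)$ by
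\[
 T_{ij}e(z):=\iint_W\Psi^j(y-z,t)e(y,t)\ud\mu(y,t).
\]
Applied to finitely many $k$ at a time, Lemma~\ref{lem:HS} shows that
\[
 A(F^j|2^{-m})(x)\lesssim\sum_{i\ge0}\|T_{ij}\|_{\HS}^{1-\theta}\|T_{ij}\|^\theta
 \Big(\int_{Z_i}\big\|\big(f^\varphi_{k+j}(x+2^{-k}z)\big)_{k\ge m}\big\|_{\Rad}^2\ud z\Big)^{1/2}.
\]
By Minkowski's inequality, \eqref{eq:shift} and Proposition~\ref{prop:plus},
\begin{equation}\label{eq:sum}
\begin{split}
 \Big(\fint_RA(F|2^{-m})^q\Big)^{1/q}&\lesssim\sum_{j\in\Z}\sum_{i\ge0}(1+i+|j|)c_{ij},\\
 c_{ij}&:=2^{in/2}\|T_{ij}\|_{\HS}^{1-\theta}\|T_{ij}\|^\theta.
\end{split}
\end{equation}

What is left is a scalar computation. Since $\jap{y-z}\eqsim2^i$ for $|y|<1$ and $z\in Z_i$, and by Plancherel's theorem,
\[
 \|T_{ij}\|_{\HS}\lesssim\min_{b\in\{0,a\}}2^{-ib}\sup_{1/2<t\le1}\|\Psi^j(\cdot,t)\|_{L^2_b},\qquad
 \|T_{ij}\|^2\lesssim\sup_\xi\int_{1/2}^1|\hat\Psi^j(\xi,t)|^2\ud t.
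\]
Write $\psi=(1-\Delta)^{s/2}u$. Then $\Psi^j(\cdot,t)=\max(1,2^{js})\,u_t*\eta_{2^{-j}}$, where $\eta$ depends on $j$ and $t$ but stays in a bounded subset of $\Sch$.

If $j\ge0$, it follows that $\|\Psi^j(\cdot,t)\|_{L^2_a}\lesssim2^{js}$. Since $|\xi|\eqsim2^j$ on the support of $\hat\Psi^j$, \eqref{eq:trace} gives $\|T_{ij}\|\lesssim2^{j(s-1/2)}$. Thus
\[
 c_{ij}\lesssim2^{-i(a(1-\theta)-n/2)}\,2^{-j(\theta/2-s)},
\]
and this part of \eqref{eq:sum} converges by the choice of $\theta$.

If $j<0$, the algebra property of $L^2_a$ gives $\|\Psi^j(\cdot,t)\|_{L^2_a}\lesssim2^{|j|(a-n/2)}$. The bound $|\hat\psi(\xi)|\lesssim|\xi|^\delta$ near the origin gives $\|\Psi^j(\cdot,t)\|_2\lesssim2^{-|j|(\delta+n/2)}$. As $\|T_{ij}\|\le\|T_{ij}\|_{\HS}$, we find with $l:=i-|j|$ that
\[
 c_{ij}\lesssim\min\big(2^{-|j|\delta}2^{ln/2},\,2^{-l(a-n/2)}\big)\le2^{-\epsilon(|j|+|l|)}
\]
for some $\epsilon>0$. For $l>0$, the last step is obtained by taking a weighted geometric mean of the two bounds. Hence this part converges as well.
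\end{proof}

\begin{proof}[Proof of (b)]
Let $\|C_q(F)\|_\infty\le1$. Each point of $\R^{n+1}_+$ lies in a truncated cone on which $F$ has finite Gauss norm. By a partition of unity, $F$ extends to the $L^2$ functions with compact support in $\R^{n+1}_+$. The boxes
\[
 W_Q:=Q\times(\sqrt n\,2^{-k},\sqrt n\,2^{1-k}],\qquad Q\in\D_k,\ k\in\Z,
\]
partition the half-space, and $W_Q\subset\Gamma(x)$ for $x\in Q$. For $x\in Q\in\D_k$, let $g_k(x)$ be the operator $h\mapsto F(1_{W_Q}h)$. It belongs to $Y:=\gamma_\infty(L^2(\mu),X)$. This space is $\Um$, by Fubini's theorem and monotone convergence along an orthonormal basis.

The sequence $g$ is adapted, and $S_mg\le A(F|3\sqrt n\,2^{-m})$ by the ideal property. So $[g]^d_q\lesssim1$, and Proposition~\ref{prop:translate} gives $\N_2(g)\lesssim1$.

Fix $h\in C_c^\infty(\R^{n+1}_+)$. By \eqref{eq:hkx}, there is a finite set of pairs $(j,\nu)\in\Z\times\Z^n$, depending only on $h$, such that
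\[
 f^{\rho^h}_k(x)=\sum_{j,\nu}g_{k+j}(x+2^{-k-j}\nu)(h_{k,x}).
\]
Fix $(j,\nu)$ and arbitrary points $x_k$. The operators $G_k:=g_{k+j}(x_k+2^{-k-j}\nu)$ belong to pairwise disjoint boxes. The restrictions of the $h_{k,x_k}$ to these boxes are orthogonal and have norm at most $\|h\|_{L^2(\mu)}$. Hence, for any finite set of indices $k$,
\[
 \|(G_k(h_{k,x_k}))_k\|_{\Rad}\lesssim\|h\|_{L^2(\mu)}\Big\|\sum_kG_k\Big\|_\gamma=\|h\|_{L^2(\mu)}\|(G_k)_k\|_{\Rad}.
\]
Taking $x_k=x+2^{-k}w_k$ and using \eqref{eq:shift}, we obtain $\N_2(f^{\rho^h})\lesssim1$, with a constant depending on $h$.

Now $\widehat{\rho^h}(\xi)=\iint\hat\psi(t\xi)e^{iy\cdot\xi}h(y,t)\ud\mu$. By non-degeneracy, for every $\xi\ne0$ there is an $h$ such that $\widehat{\rho^h}$ has no zeros near $\xi$. Take a finite smooth partition of unity on the support of $\hat\eta^i$ and divide by these functions, as recalled in Section~\ref{ss:test}. This expresses each $\eta^i$ as a finite sum of terms $\rho^h*\phi$ with $\phi\in L^2_a$, chosen independently of $f$. By \eqref{eq:conv}, $\N_2(f^{\eta^i})\lesssim1$, and Proposition~\ref{prop:minus} completes the proof.
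\end{proof}

\section{Necessity of the assumptions}\label{sec:nec}

We begin with the martingale properties. The Carleson estimates will give them at first in an end-point form, which is improved by the good-$\lambda$ method of Burkholder and Gundy \cite{Burk}; see also Geiss \cite{Geiss}.

\begin{lemma}\label{lem:extra}
Let $q>0$. If $\|S^\gamma(M)\|_q\lesssim\|M\|_\infty$ for all Paley--Walsh martingales $M$, then $X$ is $\Up$. If $\|M\|_1\lesssim\|S^\gamma(M)\|_\infty$ for all of them, then $X$ is $\Um$.
\end{lemma}

\begin{proof}
Let $M^*$ be the maximal function. Put $(U,V):=(S^\gamma(M),M^*)$ in the first case, and $(U,V):=(M^*,S^\gamma(M))$, $q:=1$ in the second. By Chebyshev's or Doob's inequality, $\prob(U>\lambda)\lesssim(\|V\|_\infty/\lambda)^q$ for all $M$. Write $U_k,V_k$ for the same functionals of the first $k$ terms. Given $\lambda>0$ and $0<\delta\le\frac14$, let
\[
 \sigma:=\inf\{k:U_k>\lambda\},\qquad\sigma':=\inf\{k\ge0:V_k>\delta\lambda\text{ or }|v_{k+1}|>2\delta\lambda\}.
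\]
The martingale $M':=\sum_{\sigma<k\le\sigma'}r_kv_k$ has $V(M')\le6\delta\lambda$. Since $|v_k|\le2V$, on the set $\{U>2\lambda,V\le\delta\lambda\}$ we have $\sigma'=\infty$ and $U(M')\ge U-U_\sigma>\lambda/2$. Apply the weak estimate to $M'$, conditionally on the signs up to time $\sigma$. This gives
\[
 \prob(U>2\lambda,\,V\le\delta\lambda)\lesssim\delta^q\,\prob(U>\lambda).
\]
For small $\delta$, integration yields $\|U\|_2\lesssim\|V\|_2$. We conclude by Doob's inequality in the first case, and by Lemma~\ref{lem:garling} in the second.
\end{proof}

The next proof adapts Bourgain's transference by lacunary frequencies \cite{Bou83}.

\begin{proposition}\label{prop:necX}
Let $0\ne\psi\in\K^s_a$, where $s\le\frac12$, and let $\hat\psi(0)=0$. Then \eqref{eq:U} implies that $X$ is $\Up$, and \eqref{eq:L} implies that $X$ is $\Um$.
\end{proposition}

\begin{proof}
Choose a unit vector $e$ such that $\hat\psi\not\equiv0$ on $\R e$, and put
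\[
 E_\lambda(y,t):=e^{i\lambda y\cdot e}\hat\psi(t\lambda e),\qquad\lambda\in\R.
\]
By \eqref{eq:trace} and the H\"older continuity of $\hat\psi$, we have $\int_0^\infty|\hat\psi(\pm te)|^2\ud t/t<\infty$. So the $E_\lambda$ are uniformly bounded in $H:=L^2(\Gamma(0),\mu)$. The dilations $\delta_ch(y,t):=h(cy,ct)$ form a strongly continuous unitary group on $H$, tend weakly to $0$ as $c\to\infty$, and satisfy $\delta_cE_\lambda=E_{c\lambda}$.

For $b\in L^1(\T)$ and $\theta\in\T=\R/2\pi\Z$, consider the distribution $\beta_b(\theta):=\sum_l\hat b(l)e^{il\theta}E_l$ on $\Gamma(0)$. Let $\alpha_b(\theta)\in[0,\infty]$ be its norm in $H$. Being a supremum over test functions, $\alpha_b(\theta)$ is lower semicontinuous in $(b,\theta)$. For smooth $b$, the map $\beta_b:\T\to H$ is continuous.

Let $b\in C^\infty(\T)$ have mean zero, and let $V_k(\theta_1,\dots,\theta_{k-1})$, $k\le K$, be smooth functions with values in a finite-dimensional subspace of $X$. On $\T^K$, define
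\[
 P:=\sum_kb(\theta_k)V_k,\qquad G:=\Big\|\sum_k\gamma_k\alpha_b(\theta_k)V_k\Big\|_{L^2(\Omega;X)}.
\]
We claim that, with constants independent of $b$, $K$ and the $V_k$,
\begin{equation}\label{eq:transfer}
 \eqref{eq:U}\ \Rightarrow\ \|G\|_q\lesssim\|P\|_\infty,\qquad
 \eqref{eq:L}\ \Rightarrow\ \|P\|_1\lesssim\|G\|_\infty.
\end{equation}

Put $\Theta_N(x):=(N^kx\cdot e)_{k\le K}\in\T^K$ and $f_N:=P\circ\Theta_N$, and let $F_N(y,t):=f_N*\psi_t(y)$. Expand $P$ in its absolutely convergent Fourier series. The $k$th summand of $f_N$ consists of terms $\xi e^{i\lambda x\cdot e}$ with $\lambda=l_1N+\dots+l_kN^k$ and $l_k\ne0$. Such a term contributes $\xi e^{i\lambda x\cdot e}E_\lambda(y,t)$ to $F_N(x+y,t)$. Since $\lambda/(l_kN^k)\to1$, we have $\|E_\lambda-\delta_{N^k}E_{l_k}\|_H\to0$ as $N\to\infty$. By dominated convergence, the Gauss norm on $H$ of
\[
 F_N(x+\cdot,\cdot)-\sum_k\delta_{N^k}\beta_b(\theta_k)\otimes V_k(\theta_1,\dots,\theta_{k-1}),\qquad(\theta_k)_k=\Theta_N(x),
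\]
tends to $0$ uniformly in $x$.

The set $\beta_b(\T)$ is compact in $H$. Hence the inner products between the vectors $\delta_{N^k}\beta_b(\theta_k)$ with different $k$ tend to $0$ uniformly, and so do their norms on $\{t\ge1\}$. The Gauss norm of $\sum_kh_k\otimes V_k$ is a continuous function of the $V_k$ and of the Gram matrix of the $h_k$. It follows that both $A(F_N)$ and $A(F_N|1)$ equal $G\circ\Theta_N+o(1)$, uniformly on $\R^n$.

By the Riemann--Lebesgue lemma, the law of $\Theta_N$ on the unit ball $B$ converges weakly to the Haar measure of $\T^K$. Thus
\[
 \fint_BA(F_N|1)^q\to\|G\|_q^q,\qquad\fint_B\Big|f_N-\fint_Bf_N\Big|\to\|P\|_1.
\]
Since $\|f_N\|_{\BMO}\le2\|P\|_\infty$ and $\|C_q(F_N)\|_\infty\le\|G\|_\infty+o(1)$, this proves \eqref{eq:transfer}.

Now let $M=\sum r_kv_k$ be a Paley--Walsh martingale, realized on $\T^K$ by $r_k=r(\theta_k)$ with $r:=\operatorname{sgn}\cos$. Let $\chi:\T\to[0,1]$ be smooth and $\pi$-periodic, vanish near $\pm\pi/2$, and equal $1$ outside a neighbourhood of these points. We shall let this neighbourhood shrink. The functions $V_k:=v_k\chi(\theta_1)\cdots\chi(\theta_{k-1})$ are smooth.

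If \eqref{eq:L} holds, take $b=\cos$, for which $\alpha_b$ is bounded. In the limit, \eqref{eq:transfer} and the contraction principle give $\|\sum v_k\cos\theta_k\|_1\lesssim\|S^\gamma(M)\|_\infty$. The conditional expectation of the sum on the left, given all the $r_k$, is $\frac2\pi M$. By Lemma~\ref{lem:extra}, $X$ is $\Um$.

If \eqref{eq:U} holds, take $b=\chi r$. The products $\chi(\theta_1)\cdots\chi(\theta_k)$ decrease in $k$, so summation by parts gives $\|P\|_\infty\le\|M^*\|_\infty=\|M\|_\infty$. Suppose we know that $\alpha_r>0$ everywhere. Then $\alpha_r\ge c>0$ by lower semicontinuity and compactness. Lower semicontinuity in $b$, Fatou's lemma and \eqref{eq:transfer} give $c\|S^\gamma(M)\|_q\lesssim\|M\|_\infty$. By Lemma~\ref{lem:extra}, $X$ is $\Up$.

Finally, assume that $\alpha_r(\theta)=0$ for some $\theta$. The periodic distributions
\[
 \sum_l\hat r(l)\hat\psi(tle)e^{il\sigma}
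\]
depend continuously on $t>0$, so each of them vanishes for $|\sigma-\theta|<t$. As $\hat r(\pm1)\ne0$, this forces $\hat\psi(\pm te)=0$ for $t>\pi$. But then each of these distributions is a trigonometric polynomial which vanishes on an interval, and hence identically. So $\hat\psi(\pm te)=0$ for all $t$, contrary to the choice of $e$.
\end{proof}

We turn to the regularity of $\psi$. Both remaining propositions test \eqref{eq:U} on a function which uses a different coordinate of $\ell^p$ on each cell of a lattice.

\begin{proposition}\label{prop:necpsi}
Let $\psi$ be localized and $1<p\le2$. If \eqref{eq:U} holds for $X=\ell^p$, then $\|\hat\psi\|_{L^2(B(0,R))}\lesssim R^{n/p'}$ for $R\ge1$. In particular, $\psi\in H^{-s}$ for all $s>n/p'$.
\end{proposition}

\begin{proof}
Choose $b\in C_c^\infty((0,1)^n)$ with $|\hat b|\ge1$ on $B(0,1)$, and put $G(y,t):=b*\psi_t(y)$. The function $f(x):=(b(x-\nu))_{\nu\in\Z^n}$ is bounded in $\ell^p$. Let $R\ge\sqrt n$. By \eqref{eq:U} and \eqref{eq:lp}, there is an $x$ with
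\[
 \sum_\nu\|G\|_{L^2(\Gamma^{2R}(x-\nu),\mu)}^p\lesssim1.
\]
Tile $\R^n$ by half-open cubes $Q$ of side $\ell:=\lfloor R/\sqrt n\rfloor$. Each $Q$ contains $\ell^n$ of the points $x-\nu$, and for these $Q\times(R,2R)\subset\Gamma^{2R}(x-\nu)$. Since $p\le2$,
\[
 1\gtrsim\ell^n\sum_Q\|G\|^p_{L^2(Q\times(R,2R),\mu)}\ge\ell^n\|G\|^p_{L^2(\R^n\times(R,2R),\mu)}.
\]
By Plancherel's theorem, the last norm is at least a constant times $R^{-n}\|\hat\psi\|_{L^2(B(0,R))}$.
\end{proof}

\begin{proposition}\label{prop:example}
Let $0<s<\frac12$ and $p:=1/(1-s)$. There is a real, odd, compactly supported function $\psi\in L^1\cap H^{-s}$ for which \eqref{eq:U} fails in every space $X$ that has no type greater than $p$.
\end{proposition}

\begin{proof}
Let
\[
 \psi(x):=\operatorname{sgn}(x_1)\,|x_1|^{-1/2-s}\Big(\log\frac1{|x_1|}\Big)^{-1/p}1_{(-1/2,1/2)^n}(x).
\]
This function is integrable, and $|x_1|^s\psi\in L^2$ because $p<2$. Hardy's inequality $\||x_1|^{-s}g\|_2\lesssim\|g\|_{H^s}$, valid for $0<s<\frac12$, shows by duality that $\psi\in H^{-s}$.

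By the Maurey--Pisier theorem, it suffices to disprove a uniform estimate in the spaces $\ell^p_N$. For large $R$, let $f(x):=(1_{[\nu,\nu+1)}(x_1))_{\nu\in\Z,|\nu|\le2R}$, so that $|f|\le1$. If $1<y_1-\nu<2$ and $t\ge20$, only positive values of $\psi$ enter the convolution, and
\[
 F_\nu(y,t)\gtrsim t^{s-1/2}(\log t)^{-1/p}.
\]
Let $|x|<R$ and $d:=|\nu-x_1|\in[10,R/4]$. The part of $\Gamma^R(x)$ where $2d<t<4d$ and $1<y_1-\nu<2$ has $\mu$-measure at least $c/d$. Hence
\[
 \|F_\nu\|^p_{L^2(\Gamma^R(x),\mu)}\gtrsim\frac{d^{(s-1)p}}{\log d}=\frac1{d\log d}.
\]
By \eqref{eq:lp}, $A(F|R)^p\gtrsim\log\log R$ throughout $B(0,R)$, which contradicts \eqref{eq:U} as $R\to\infty$.
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Either $\psi\in\K^0_a$ with $a=(n+\epsilon)/2$, or \eqref{eq:local} applies. A $\Up$ space has some type $p>1$ by Lemma~\ref{lem:garling}, so in both cases we can choose $s$ and $a$ as in Theorem~\ref{thm:suff}(a). Thus Theorem~\ref{thm:suff} gives the sufficiency in both statements, and Proposition~\ref{prop:necX} gives the necessity.
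\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}]
The sufficiency follows in the same way from \eqref{eq:local}, Lemma~\ref{lem:garling} and Theorem~\ref{thm:suff}. Conversely, let \eqref{eq:U} hold in every UMD space. Constant functions $f$ show that $\hat\psi(0)=0$. Proposition~\ref{prop:necpsi}, with $p\downarrow1$, gives the rest of \eqref{eq:cond}. If $\hat\psi$ vanishes on the ray through $\xi\ne0$, then $f(x)=e^{ix\cdot\xi}$ has $F=0$, and \eqref{eq:L} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
The inequality $p>1/(1-s)$ means that $s<1/p'$, so (iii) implies (ii) by Theorem~\ref{thm:suff}(a). By Section~\ref{ss:test}, (ii) implies (i). If (i) holds, then $X$ is $\Up$ by Proposition~\ref{prop:necX}. The required type comes from Lemma~\ref{lem:garling} if $s=0$, and from Proposition~\ref{prop:example} if $s>0$. The statement about \eqref{eq:L} follows from Theorem~\ref{thm:suff}(b) and Proposition~\ref{prop:necX}.

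For the last assertion, we must check that non-degenerate test functions suffice to force the type condition when $X$ is UMD and $s>0$. Let $\psi$ be the function of Proposition~\ref{prop:example}, and let $\chi\in C_c^\infty$ be real and even with integral one. Then $\hat\psi$ is purely imaginary, while $\widehat{\Delta\chi}$ is real and has no zeros in a punctured neighbourhood of the origin. So both $\Delta\chi$ and $\psi+\Delta\chi$ are non-degenerate. If \eqref{eq:U} holds for both of them, it holds for $\psi$, and therefore $X$ has type greater than $1/(1-s)$.
\end{proof}

\end{document}
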